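\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lt}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Sharp stabilization of Minkowski--Voronoi complexes]
{Sharp stabilization and finite alphabets for Minkowski--Voronoi continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the Minkowski--Voronoi complex of a rank-1 lattice $\Gamma(a,b,N)$ depends on the ordinary continued fraction of $N/b$. Our main theorem says that adding $a$ to any element of this fraction which is at least $2a-1$ (with a correction at the two ends) preserves the complex. The threshold and the period are optimal, and the theorem extends to every dimension. We also prove stabilization with respect to $a$, show that for each $a$ the complexes are described by a regular language over a finite alphabet, and find this language for $a=2$.
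\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N/b=[d_1;d_2,\ldots,d_s]$ be an ordinary continued fraction with $d_1,d_s\ge2$. Up to sign, the lattice generated by $(1,b)$ and $(0,N)$ has exactly $s$ relative minima off the axes. So any of the elements $d_j$ can be increased without affecting the combinatorics of the minima.

We look for the counterpart of this fact for the lattices
$$
\Gamma(a,b,N)=\Z(1,a,b)+N\Z^3,\qquad \gcd(ab,N)=1,
$$
and for their analogs in higher dimensions. It turns out that {\it the Minkowski--Voronoi complex depends on an element $d_j\ge 2a-1$ only through its residue modulo $a$}, where the threshold is raised by one at each end of the fraction. The precise statement is Theorem~\ref{main}.

\vspace{2mm}
\noindent{\bf Earlier work on stabilization.}
Continued fractions built from relative minima go back to H.~Minkowski~\cite{Min} and G.F.~Voronoi~\cite{Vor}. Their stabilization was discovered by O.~Karpenkov and A.~Ustinov~\cite[Theorem~4.7]{KU}. For fixed $(\alpha,\beta,\gamma,a)$ they considered the family
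\begin{equation}\label{family}
b=\alpha at+\beta,\qquad N=b(au+\gamma)+\alpha,
\end{equation}
and proved that the complex of $\Gamma(a,b,N)$ stops changing when $t$ and $u$ exceed some unspecified thresholds, which may depend on the family. Here $u$ and $t$ move the first two elements of $N/b$. We know of no later strengthening of this theorem. The same paper describes the complexes for $a=1$, conjectures an alphabet of 14 letters for $a=2$, and asks which words occur and whether there is a finite alphabet for $a>2$ (Conjecture~3 and Problems~4, 5 of~\cite{KU}).

For families with a single polynomial parameter, very general eventual periodicity results are due to T.~Bogart, J.~Goodrick, and K.~Woods~\cite{BGW}. As they point out, such results fail for two parameters.

\vspace{2mm}
\noindent{\bf Continued fractions and automata.}
Several ideas used below have planar prototypes. M.~Hall~\cite{Hall} and G.N.~Raney~\cite{Raney} showed that multiplying a continued fraction by an integer is a finite-state process. R.T.~Worley~\cite{Worley} wrote good approximations as bounded combinations of consecutive convergents, and Lemma~\ref{layer} is of the same kind. Our computation for $a=2$ is close to the study of best approximations of given parity by D.H.~Kim, S.B.~Lee, and L.~Liao~\cite{KLL}.

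\vspace{2mm}
\noindent{\bf Summary of the results.}
\begin{itemize}
\item We prove stabilization in all elements of the continued fraction, in all dimensions, with optimal threshold and period (Theorem~\ref{main} and Proposition~\ref{sharp}). In particular, every family~\eqref{family} is stable from $t=2$ and $u=2$ on, and contains at most nine complexes (Corollary~\ref{nine}).

\item In dimension three we let $a$ vary as well (Theorem~\ref{vary}). The families~\eqref{family} merge into three-parametric families, each of which still contains finitely many complexes (Corollary~\ref{three}).

\item For every $a$ we construct a finite alphabet and show that the realizable words form a regular language (Theorem~\ref{regular}). For $a=2$ we obtain exactly 14 letters and list all the words (Theorem~\ref{two}). With letters formalized as in Definition~\ref{letter}, this settles Conjecture~3 and Problems~4(i) and~5 of~\cite{KU}.
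\end{itemize}

\vspace{2mm}
\noindent{\bf Plan of the paper.}
Section~\ref{basic} fixes the notation. In Section~\ref{stab} we state and prove the main theorem and its optimality. Section~\ref{secvary} treats the parameter $a$, and Section~\ref{alph} is devoted to alphabets.

\section{Basic notions and notation}\label{basic}

\subsection{Relative minima and their order type}
For $S\subset\R^n$ let $|S|$ be the set of vectors $(|x_1|,\ldots,|x_n|)$, where $x$ runs over the nonzero points of $S$. A point {\it dominates} another point if they are distinct and no coordinate of the first exceeds the same coordinate of the second. The {\it relative minima} of a lattice $\Gamma$ are the points of $|\Gamma|$ not dominated by points of $|\Gamma|$. Every other point of $|\Gamma|$ is dominated by a relative minimum.

The following definition is taken from~\cite{KU}.

\begin{definition}
A set $F$ of relative minima is {\it minimal} if each of its points attains the maximum over $F$ of some coordinate, and the smallest box $\prod[0,h_i]$ containing $F$ contains no other relative minima. The $k$-dimensional faces of the {\it Minkowski--Voronoi complex} $MV(\Gamma)$ are the minimal sets of $n-k$ points, and adjacency is given by inclusion.
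\end{definition}

We shall control a finer invariant.

\begin{definition}
Two lattices have the same {\it order type}, written $\Gamma\sim\Gamma'$, if there is a bijection between their relative minima which, for each $i$, preserves the relations $<$, $=$, $>$ between $i$-th coordinates.
\end{definition}

Such a bijection identifies the two complexes. In dimension three it also preserves the labels of the edges, which record the side of the box that grows and the side that shrinks. So the two lattices have the same canonical diagrams in the sense of~\cite{KU}.

\subsection{Rank-1 lattices}
Let $|x|_N$ be the distance from $x$ to $N\Z$. Suppose that $g_1,\ldots,g_n$ are coprime to $N$. The relative minima of $\Z g+N\Z^n$ are the $n$ points at distance $N$ on the axes (the {\it axial} minima) and some of the points
$$
\pi(x)=(|g_1x|_N,\ldots,|g_nx|_N),\qquad x\in\Z\setminus N\Z .
$$
The points $\pi(x)$ are {\it in general position}: their coordinates are positive, and two distinct points differ in every coordinate. For $n=3$ we denote the axial minima by $e_x,e_y,e_z$.

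\begin{remark}\label{all}
In~\cite{KU} the complex is defined for lattices which have a relative minimum on each axis and no other minima in the coordinate hyperplanes. Up to rescaling of the axes, all such lattices are of the above form. Indeed, make the axial minima the unit vectors. A nonzero element of $\Gamma/\Z^n$ with a zero coordinate would produce another minimum in a coordinate hyperplane. So $\Gamma/\Z^n$ embeds into each coordinate circle. Hence it is cyclic, of some order $N$, with a generator $g/N$ whose numerators are coprime to $N$.
\end{remark}

\subsection{The planar lattice of a continued fraction}
For a sequence $d=(d_1,\ldots,d_s)$ of positive integers put
$$
\begin{array}{lll}
q_0=0,& q_1=1,& q_{j+1}=d_jq_j+q_{j-1},\\
r_{s+1}=0,& r_s=1,& r_{j-1}=d_jr_j+r_{j+1},
\end{array}
$$
and $N=r_0$, $b=r_1$. Then $N/b=[d_1;\ldots,d_s]$ in lowest terms. Let $\Lambda=\Z(1,b)+N\Z^2$. The coordinates of $w\in\Lambda$ are denoted by $x(w)$ and $z(w)$. The vectors
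$$
v_j=\big(q_j,(-1)^{j-1}r_j\big),\qquad 0\le j\le s+1,
$$
satisfy $v_{j+1}=d_jv_j+v_{j-1}$. Therefore any two consecutive ones form a basis of $\Lambda$, and for $0\le j\le s$ we have
\begin{equation}\label{ends}
v_0=(0,-N),\qquad v_{s+1}=(N,0)=r_{j+1}v_j+r_jv_{j+1}.
\end{equation}
The coordinates of $lv_j+mv_{j+1}$ are $lq_j+mq_{j+1}$ and $\pm(lr_j-mr_{j+1})$. Considering the signs of $l$ and $m$, we get the classical fact that
\begin{equation}\label{empty}
\text{no nonzero $w\in\Lambda$ has $|x(w)|<q_{j+1}$ and $|z(w)|<r_j$.}
\end{equation}

\section{Theorem on sharp stabilization}\label{stab}

\subsection{Formulation and strategy of the proof}
Fix integers $1\le p<n$ and positive integers $a_1,\ldots,a_n$ with least common multiple $M$. To a sequence $d$ we associate the lattice
$$
\Gamma_d=\Z(a_1,\ldots,a_p,\,a_{p+1}b,\ldots,a_nb)+N\Z^n .
$$
The lattices $\Gamma(a,b,N)$ correspond to $p=2$, $(a_1,a_2,a_3)=(1,a,1)$, and $M=a$. By Remark~\ref{all}, every finite Minkowski--Voronoi continued fraction comes from some $\Gamma_d$. Below $\delta_{ij}$ is the Kronecker symbol.

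\begin{theorem}\label{main}{\bf(Sharp stabilization.)}
Let $d'$ be obtained from $d$ by adding $M$ to the element $d_j$. If
\begin{equation}\label{threshold}
d_j\ge 2M-1+\delta_{j1}+\delta_{js},
\end{equation}
then $\Gamma_{d'}\sim\Gamma_d$.
\end{theorem}

There is no condition on the other elements, and the $a_i$ need not be coprime to $N$. In particular, the sequences of length $s$ give at most $(3M)^s$ order types.

\begin{corollary}\label{nine}
Let $a,\alpha\ge1$ and $\beta,\gamma\ge0$ satisfy $\gcd(\alpha,\beta)=\gcd(a,\alpha+\beta\gamma)=1$. Denote by $\Gamma_{t,u}$ the lattice $\Gamma(a,b,N)$ given by~\eqref{family}. Then for all $t,u\ge0$
$$
\Gamma_{t,u}\sim\Gamma_{\min(t,2),\,\min(u,2)}.
$$
\end{corollary}

\begin{proof}
Let $u\ge2$. If $b=0$, the lattice does not depend on $u$. Otherwise $N/b>2a$, so $d_1=\lfloor N/b\rfloor$ satisfies~\eqref{threshold}. The step from $u$ to $u+1$ adds $a$ to this element.

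Let $t\ge2$. If $au+\gamma=0$, then $N=\alpha$ and the lattice does not depend on $t$. Otherwise $N/b=[au+\gamma;\,at+\lfloor\beta/\alpha\rfloor,\ldots]$, where the remaining elements depend only on $\beta/\alpha$. The second element is at least $2a$, and the step from $t$ to $t+1$ adds $a$ to it.
\end{proof}

\begin{example}\label{ex}
We have $65/14=[4;1,1,1,4]$ and $121/26=[4;1,1,1,8]$. The columns below are the non-axial minima of $\Gamma(2,14,65)$ (left) and of $\Gamma(2,26,121)$ (right). Corresponding rows are ordered in the same way.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{rrrrrrrr}
14&28&23&9&5&32&4&1\\
28&9&19&18&10&1&8&2\\
1&2&3&4&5&7&9&14
\end{array}
\qquad\quad
\begin{array}{rrrrrrrr}
14&56&51&9&5&60&4&1\\
28&9&19&18&10&1&8&2\\
1&4&5&8&9&13&17&26
\end{array}
$$
\end{example}

\noindent{\bf Strategy.}
We do not list the relative minima. They all come from a cross in $\Lambda$, formed by two strips. In Subsection~\ref{seccross} we map this cross to the cross for $d'$ by a monotone map which is linear on each strip. In Subsection~\ref{concl} we apply this map to all $n$ coordinates.

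\subsection{The cross of a convergent}\label{seccross}
Assume~\eqref{threshold}, and mark the objects associated with $d'$ by primes. We have $q'_i=q_i$ for $i\le j$ and $r'_i=r_i$ for $i\ge j$. Consider the strips
$$
V=\{w\in\Lambda: |x(w)|\le Mq_j\},\qquad H=\{w\in\Lambda: |z(w)|\le Mr_j\}.
$$
The recurrences for $v_i$ and $v'_i$ differ only at the $j$-th step. So there are linear isomorphisms $L,R:\Lambda\to\Lambda'$ with
$$
Lv_i=v_i'\quad(i\le j),\qquad Rv_i=v'_i\quad(i\ge j).
$$
The map $L$ preserves the coordinate $x$, and $R$ preserves $z$. Hence $L(V)=V'$ and $R(H)=H'$. Since $Lv_j=Rv_j$ and $Rv_{j+1}-Lv_{j+1}=Mv'_j$, we have
\begin{equation}\label{congr}
Lw\equiv Rw \pmod{M\Lambda'}\qquad\text{for all } w\in\Lambda .
\end{equation}

Call a map {\it monotone} if it preserves the relations $<$, $=$, $>$ in both coordinates.

\begin{lemma}\label{strips}
The map $L$ is monotone on $V$, and $R$ is monotone on $H$. Moreover,
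$$
V\cap H=\{lv_j:|l|\le M\},\qquad N>2Mq_j,\qquad N>2Mr_j,
$$
and the same holds for $d'$.
\end{lemma}

\begin{proof}
We have $r_{j+1}>0$ unless $j=s$, and $q_{j-1}>0$ unless $j=1$. So~\eqref{threshold} gives
\begin{equation}\label{ratios}
r_{j-1}>(2M-1+\delta_{j1})r_j,\qquad q_{j+1}>(2M-1+\delta_{js})q_j .
\end{equation}
Let $c\in\{M,2M\}$, and let $w=lv_j+mv_{j-1}$ satisfy $m\ge1$ and $|x(w)|\le cq_j$. From $lq_j+mq_{j-1}\le cq_j$ and the integrality of $l$ we get $l\le c-1+\delta_{j1}$. Therefore
\begin{equation}\label{key}
(-1)^jz(w)=mr_{j-1}-lr_j>(2M-c)r_j .
\end{equation}
The sequence $d'$ also satisfies~\eqref{threshold}, so the same estimate holds for $Lw$.

For $c=M$, estimate~\eqref{key} shows that $V\cap H$ contains only multiples of $v_j$. Now let $w$ be a difference of two points of $V$. Either $w$ is a multiple of $v_j$, or~\eqref{key} with $c=2M$ applies to one of $\pm w$. In both cases $z(w)$ and $z(Lw)$ have the same sign. Thus $L$ is monotone on $V$.

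In the same way, let $w=mv_{j+1}-lv_j$ satisfy $m\ge1$ and $|z(w)|\le2Mr_j$. Then $mr_{j+1}+lr_j\le2Mr_j$, so $l\le 2M-1+\delta_{js}$, and $x(w)=mq_{j+1}-lq_j>0$ by~\eqref{ratios}. The same is true for $Rw$. Thus $R$ is monotone on $H$.

Finally, \eqref{ends} and~\eqref{ratios} give $N\ge q_{j+1}+(1-\delta_{js})q_j>2Mq_j$ and $N\ge r_{j-1}+(1-\delta_{j1})r_j>2Mr_j$.
\end{proof}

Define the {\it periodic cross}
$$
C=\{(x,z)\in M\Lambda:\ |x|_N\le Mq_j\ \text{ or }\ |z|_N\le Mr_j\}.
$$

\begin{proposition}\label{cross}
There exist odd increasing bijections $\varphi,\psi:\R\to\R$ such that
$$
\varphi(x+N)=\varphi(x)+N',\qquad \psi(z+N)=\psi(z)+N',\qquad (\varphi\times\psi)(C)=C'.
$$
\end{proposition}

\begin{proof}
{\it Step 1.} By Lemma~\ref{strips}, the maps $L$ and $R$ agree on $V\cap H$ and send it onto $V'\cap H'$. So they combine into an odd bijection $\Phi:V\cup H\to V'\cup H'$.

The map $\Phi$ is monotone. It is enough to check this for $w_1\in V\setminus H$ and $w_2\in H\setminus V$. Here $|x(w_1)|\le Mq_j<|x(w_2)|$, so the first coordinate of one of the points $\pm Mv_j$ lies between $x(w_1)$ and $x(w_2)$. This point belongs to both strips, so its relations with $w_1$ and with $w_2$ are preserved. Hence so is the relation between $x(w_1)$ and $x(w_2)$. For the second coordinate use $|z(w_2)|\le Mr_j<|z(w_1)|$.

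{\it Step 2.} For $w\in V\cup H$ the numbers $x(w)-N/2$ and $x(\Phi w)-N'/2$ have the same sign. For $w\in V$ both are negative by Lemma~\ref{strips}. For $w\in H$ compare $w$ with the point $v_{s+1}-w\in H$, whose image is $v'_{s+1}-\Phi w$. The same argument with $-v_0$ in place of $v_{s+1}$ applies to the second coordinate.

Let $W$ be the part of $V\cup H$ in the square $[-N/2,N/2]^2$. We have shown that $\Phi(W)=W'$, and that the rules
$$
x(w)\mapsto x(\Phi w)\quad(w\in W),\qquad \pm N/2\mapsto\pm N'/2
$$
define an odd strictly increasing function on a finite set. Interpolate it linearly and extend it by $\varphi(x+N)=\varphi(x)+N'$. Define $\psi$ in the same way from the second coordinate.

{\it Step 3.} The map $\varphi\times\psi$ is a bijection from $W+N\Z^2$ to $W'+N'\Z^2$. For $w\in W$ it sends $w+kv_{s+1}+lv_0$ to $\Phi w+kRv_{s+1}+lLv_0$. By~\eqref{congr} it coincides with $L$ modulo $M\Lambda'$. So it maps $C=(W+N\Z^2)\cap M\Lambda$ onto $C'$.
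\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{concl}
Multiply the $i$-th coordinate by the integer $\mu_i=M/a_i$. This does not change the order type, and turns $\Gamma_d$ into the lattice $\widetilde\Gamma$ of all points
$$
(\underbrace{x,\ldots,x}_{p},z,\ldots,z)+N(\mu_1k_1,\ldots,\mu_nk_n),\qquad (x,z)\in M\Lambda,\quad k\in\Z^n .
$$
Let $G$ be the set of points having such a representation with $(x,z)\in C$. The vector $Mv_j\in C$ gives the point $(Mq_j,\ldots,Mq_j,Mr_j,\ldots,Mr_j)$ of $|G|$. It dominates every point of $|\widetilde\Gamma\setminus G|$, because the coordinates of such a point are at least $|x|_N>Mq_j$ and $|z|_N>Mr_j$ respectively. So the relative minima of $\widetilde\Gamma$ are exactly the points of $|G|$ that are not dominated within $|G|$. The same holds for $d'$.

Apply $\varphi$ to the first $p$ coordinates and $\psi$ to the others. By Proposition~\ref{cross} this maps $G$ onto $G'$. Since $\varphi$ and $\psi$ are odd and increasing, it also maps $|G|$ onto $|G'|$ and preserves the order in each coordinate. Hence $\Gamma_d\sim\Gamma_{d'}$. \qed

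\subsection{Optimality of the constants}

\begin{proposition}\label{sharp}
For every $a\ge2$ the following holds for the lattices $\Gamma(a,b,N)$.

{\rm(i)} The number $2M-1$ in~\eqref{threshold} cannot be replaced by $2M-2$.

{\rm(ii)} In Corollary~\ref{nine} neither of the two numbers $2$ can be replaced by $1$.

{\rm(iii)} If $D>0$ is not divisible by $a$, then there are lattices with arbitrarily large $d_j$ whose complex changes when $D$ is added to $d_j$.
\end{proposition}

\begin{proof}
In each case we show that the number of relative minima changes. Fix $b>a$, and let $N=abu+1$ with $u$ large, so that $N/b=[au;b]$. Denote by $\mathcal N(b)$ the number of non-axial minima. One of them is $\pi(1)=(1,a,b)$. The others have $y<a$ or $z<b$, so they are among the points
$$
\begin{array}{ll}
P_k=\pi(kbu)=\big(N\|k/a\|+O(1),\ k,\ N\|kb/a\|+O(1)\big),& 0<k<a,\\[1mm]
Q_l=\pi(lau)=\big(N\|l/b\|+O(1),\ N\|la/b\|+O(1),\ l\big),& 0<l<b.
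\end{array}
$$
Here $\|\cdot\|$ is the distance to $\Z$. None of these points is dominated by $\pi(1)$.

Call $l\le b/2$ a {\it record} if $|la|_b<|l'a|_b$ for all $0<l'<l$. Let $l<b/2$ be a record with $b\nmid 2la$. No third point $Q_{l'}$ dominates $Q_l$ or $Q_{b-l}$. The point $Q_{b-l}=\pi(lau+1)$ has larger $x$ and $z$ than $Q_l$, and it has smaller $y$ exactly when the fractional part $\{la/b\}$ exceeds $1/2$. On the other hand, if $\gcd(a,b)=1$ and $l\le b/2$ is not a record, then both $Q_l$ and $Q_{b-l}$ are dominated by some $Q_{l'}$ with $l'<l$.

(i) Let $b=2a-1$ or $b=3a-1$. The points $P_k$ have bounded $y$ and large $z$, and the points $Q_l$ have large $y$ and bounded $z$. So no point of one kind dominates a point of the other. For both values of $b$ the minima among the $P_k$ are $P_1$ and $P_{a-1}$. Indeed, $P_1$ dominates $P_2,\ldots,P_{a-2}$, and for $a\ge3$ the point $P_{a-1}=\pi(bu+1)$ has smaller $z$ than $P_1$, since $\{b/a\}>1/2$.

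The records are $1,2$ for $b=2a-1$ and $1,2,3$ for $b=3a-1$; if $a=2$, the last entry of each list is omitted. In each list exactly one record has $\{la/b\}>1/2$. Hence $\mathcal N(3a-1)=\mathcal N(2a-1)+1$. The element $d_2=2a-1$ misses~\eqref{threshold} by one, so (i) follows.

(ii) The two lattices in (i) are the members $t=1,2$ of the family $(\alpha,\beta,\gamma)=(1,a-1,0)$. For the parameter $u$ take the family $(1,1,a-2)$ with $t=0$ and $u=1,2$. We get $\Gamma(a,1,2a-1)$ and $\Gamma(a,1,3a-1)$. Their non-axial minima $(l,|la|_N,l)$ correspond to the two lists of records above.

(iii) It suffices to prove that for $b\ge3a$ we have $\mathcal N(b)\le4$ if $a\mid b$, and $\mathcal N(b)\ge5$ otherwise. Put $h=\lfloor b/a\rfloor\ge3$.

Let $b=ah$. Then $P_k=Q_{kh}$. The point $Q_1=(au,a^2u,1)$ dominates all $Q_l$ with $l\not\equiv0,\pm1\pmod h$. It also dominates $Q_{ih-1}$, whose second coordinate is $a^2u+i$. The point $Q_h=(bu,1,h)$ dominates all $Q_l$ with $h<l\le b-h$. Only $\pi(1)$, $Q_1$, $Q_h$, and $Q_{b-h+1}$ remain.

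Let $a\nmid b$. The points $\pi(1)$, $P_1$, $Q_1$ are minima, since each has a coordinate equal to $1$. The number $h$ is a record with $\{ha/b\}>1/2$. As $h/b<1/a$, all the $P_k$ have larger $x$ than $Q_h$ and $Q_{b-h}$. So these are two further minima.
\end{proof}

Repeating the first coordinate does not change the number of non-axial minima. So, as functions of $M\ge2$, the threshold and the period in Theorem~\ref{main} are optimal in every dimension $n\ge3$.

\section{Stabilization with respect to $a$}\label{secvary}

From now on $\Gamma=\Gamma(a,b,N)$, where $N/b=[d_1;\ldots,d_s]$ and $\gcd(a,N)=1$.

\subsection{Formulation}
Fix nonnegative integers $c_1,\ldots,c_s$ and a set $I\subset\{1,\ldots,s\}$. Let
$$
d_i=at_i+c_i,
$$
where $t_i\ge0$ is a parameter for $i\in I$, and $t_i=0$ for $i\notin I$. We consider only the values of the parameters for which all $d_i$ are positive and $\gcd(a,N)=1$. Put $\rho_{s+1}=0$, $\rho_s=1$, and $\rho_{i-1}=c_i\rho_i+\rho_{i+1}$. Then $r_i\ge\rho_i$ and $r_i\equiv\rho_i\pmod a$.

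\begin{theorem}\label{vary}
Let $T$ be the least common multiple of the nonzero numbers $\rho_i$ with $i\in I\cup\{0\}$. There exists $a_0=a_0(c_1,\ldots,c_s)$ such that for $a\ge a_0$ the order type of $\Gamma$ depends only on $a$ modulo $T$ and on the numbers $\min(t_i,2)$.
\end{theorem}

\begin{corollary}\label{three}
In Corollary~\ref{nine} fix only $(\alpha,\beta,\gamma)$. For large $a$ the order type depends only on $\min(t,2)$, $\min(u,2)$, and the residues of $a$ modulo the nonzero numbers among $\alpha$, $\beta$, and $\alpha+\beta\gamma$. In particular, the family with three parameters $(a,t,u)$ contains finitely many complexes.
\end{corollary}

\begin{proof}
By Corollary~\ref{nine} we may fix $t,u\le2$. If $N$ does not depend on $a$, then $N=\alpha+\beta\gamma$, and the lattice itself depends only on $a$ modulo $N$. Otherwise apply Theorem~\ref{vary}. For $t=0$ we have $N/b=au+(\alpha+\beta\gamma)/\beta$, and we take $I=\{1\}$, with $(\rho_0,\rho_1)=(\alpha+\beta\gamma,\beta)$. For $t>0$ we use the expansion $[au+\gamma;at+\lfloor\beta/\alpha\rfloor,\ldots]$ and take $I=\{1,2\}$, with $(\rho_0,\rho_1,\rho_2)=(\alpha+\beta\gamma,\beta,\alpha)$.
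\end{proof}

\begin{remark}
None of $\alpha,\beta,\gamma$ can be made a fourth parameter. Set two of them equal to $1$, and let $\alpha+\beta\gamma$ and $a$ be consecutive Fibonacci numbers. Then the continued fraction of $N/a$ is arbitrarily long. So the projection of $\Gamma$ to the $(x,y)$-plane has arbitrarily many relative minima, and each of them lifts to a relative minimum of $\Gamma$.
\end{remark}

\subsection{Coordinates in a layer}
Fix $0\le j\le s$. The numbers
$$
\sigma=\sigma_j=q_j/q_{j+1},\qquad \tau=\tau_j=r_{j+1}/r_j
$$
lie in $[0,1]$. Introduce coordinates $(k,l,m)$ in $\R^3$ by $ax-y=kN$ and $(y,az)=lv_j+mv_{j+1}$. Explicitly,
\begin{equation}\label{coords}
ax=y+kN,\qquad y=q_{j+1}(l\sigma+m),\qquad az=(-1)^{j-1}r_j(l-m\tau).
\end{equation}
Let $B_j$ be the set of points of $\Gamma$ with $|k|\le a$, $|y|\le aq_{j+1}$, and $|z|\le r_j$.

\begin{lemma}\label{layer}
{\rm(i)} A point belongs to $\Gamma$ if and only if $k\in\Z$ and $(l,m)+k(r_{j+1},r_j)\in a\Z^2$.

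{\rm(ii)} On $B_j$ we have $|l|,|m|\le2a$.

{\rm(iii)} A non-axial relative minimum with $z\le r_j$ either belongs to $|B_j|$ or has $x>q_{j+1}$ and $y>aq_{j+1}$. If $r_{j+1}<z\le r_j$, it belongs to $|B_j|$.
\end{lemma}

\begin{proof}
(i) A point lies in $\Gamma$ exactly when $k\in\Z$ and $(x,z)\in\Lambda$. It remains to use $a(x,z)=(y,az)+kv_{s+1}$ and~\eqref{ends}.

(ii) The numbers $Y=l\sigma+m$ and $Z=l-m\tau$ lie in $[-a,a]$, and $(1+\sigma\tau)(l,m)=(Z+\tau Y,\,Y-\sigma Z)$.

(iii) A non-axial minimum has $x,y\le N/2$, so the corresponding lattice point has $|k|\le(a+1)/2\le a$. Also $y=|ax|_N\le ax$. This gives the first claim. The second follows because $(q_{j+1},aq_{j+1},r_{j+1})\in|\Gamma|$.
\end{proof}

\subsection{Proof of Theorem~\ref{vary}}
Let $a\ge2$; then $\rho_0\neq0$, since $\gcd(a,\rho_0)=\gcd(a,N)=1$. If $t_i\ge2$, then $d_i\ge 2a$, and for $s=1$ equality is excluded by $\gcd(a,N)=1$. So by Theorem~\ref{main} we may fix all $t_i\in\{0,1,2\}$. Now the $q_i$ and $r_i$ are polynomials in $a$. As in~\cite{KU}, we place all relative minima in a finite list of polynomial vectors.

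Fix $j$ and put $\bar v=\rho_{j+1}v_j+\rho_jv_{j+1}$. By Lemma~\ref{layer}(i) the lattice $\Gamma$ contains the nonzero point with $(k,l,m)=(1,-\rho_{j+1},-\rho_j)$, that is,
$$
g=\big((N-x(\bar v))/a,\ -x(\bar v),\ -z(\bar v)/a\big).
$$
By Lemma~\ref{layer}(i) and~(ii), every point of $B_j$ has the form
\begin{equation}\label{line}
\big(x(w),ax(w),z(w)\big)+kg,\qquad w=\mu v_j+\nu v_{j+1},
\end{equation}
with integers $|\mu|\le2+\rho_{j+1}$ and $|\nu|\le2+\rho_j$. Suppose that such a point gives a relative minimum different from $|g|$. Then one of its coordinates is smaller in absolute value than the same coordinate of $g$. This means that $|k-af(a)|<1$, where $f$ is one of the rational functions
$$
f_1=-\frac{x(w)}{N-x(\bar v)},\qquad f_2=\frac{x(w)}{x(\bar v)},\qquad f_3=\frac{z(w)}{z(\bar v)},
$$
and its denominator is nonzero. There are finitely many such functions, and $|k|\le a$. So for large $a$ only the functions with a finite limit $\lambda$ at infinity occur, and then $k=\lambda a+O(1)$. We claim that $T\lambda\in\Z$.

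If $t_i=0$ for all $i>j$, then $\bar v=(N,0)$, and $f_1$, $f_3$ do not occur. So in treating $f_1$ and $f_3$ we assume the contrary.

{\it Case of $f_1$.} The denominator is $(r_{j+1}-\rho_{j+1})q_j+(r_j-\rho_j)q_{j+1}$, and $r_j\to\infty$. Hence $\lambda=0$.

{\it Case of $f_2$.} Let $i\le j$ be the largest index with $t_i>0$, and let $i=0$ if there is none. The bases $(v_j,v_{j+1})$ and $(v_i,v_{i+1})$ are related by a constant integer matrix, and the recurrence for the $\rho$'s gives $\bar v=\rho_{i+1}v_i+\rho_iv_{i+1}$. So for some constant integers $\mu',\nu'$
$$
f_2=\frac{\nu'+\mu'\varepsilon}{\rho_i+\rho_{i+1}\varepsilon},\qquad \varepsilon=\frac{q_i}{q_{i+1}}\to0 .
$$
If $\rho_i\ne0$, then $\lambda=\nu'/\rho_i$. If $\rho_i=0$, then $\rho_{i+1}=1$, as consecutive $\rho$'s are coprime. The limit is then finite only for $\nu'=0$, and $\lambda=\mu'$.

{\it Case of $f_3$.} Let $i>j$ be the smallest index with $t_i>0$. In the basis $(v_{i-1},v_i)$ we get $f_3=(\mu'-\nu'\varepsilon)/(\rho_i-\rho_{i-1}\varepsilon)$ with $\varepsilon=r_i/r_{i-1}\to0$, and we conclude in the same way.

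Now let $a=a^*+Th$ run over a residue class. By the claim, $k=T\lambda h+\kappa$ with a bounded integer $\kappa$. Take the corresponding points~\eqref{line} and the points $g$ for all $j$, together with $e_x,e_y,e_z$. This is a finite list of points of $\Gamma$ whose coordinates are polynomials in $h$. By Lemma~\ref{layer}(iii), for large $h$ the relative minima are the undominated points among the absolute values of its nonzero entries. The signs of the coordinates, and of their pairwise sums and differences, are constant for large $h$. Hence so is the order type. \qed

\section{Alphabets for the lattices $\Gamma(a,b,N)$}\label{alph}

Let $N\ge2$. The set $|\Gamma|$ depends only on $|b|_N$, so we assume $b\le N/2$ and use the expansion with $d_1,d_s\ge2$. Then $\sigma_j,\tau_j\in[0,1)$, and
\begin{equation}\label{gauss}
\sigma_0=\tau_s=0,\qquad \sigma_j=\frac1{d_j+\sigma_{j-1}},\qquad \tau_{j-1}=\frac1{d_j+\tau_j}.
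\end{equation}

\subsection{Moves, letters, and words}
Call the coordinate $z$ the {\it height}. Among the relative minima of height at most $h$, take those whose projections to the $(x,y)$-plane are not dominated by the other projections, and order them by increasing $x$. This sequence is the {\it staircase} at level $h$. For $0\le h<N$ it runs from $e_y$ to $e_x$. If $(x_i,y_i)$ are the projections of its points, then its $i$-th {\it corner} is the rectangle $[0,x_{i+1}]\times[0,y_i]$.

The projection of the next minimum $P$ in order of height lies in several consecutive corners $i,\ldots,i'$. We record this as the {\it move} $[i\ldots i']$. The new staircase is obtained by putting $P$ in place of the points with numbers $i+1,\ldots,i'$.

By general position, the three points of a minimal triple attain the maxima of three different coordinates. So the minimal triples with highest point $P$ are formed by $P$ and the two points defining one of the corners $i,\ldots,i'$. In the canonical diagram of~\cite{KU} these vertices make up one horizontal segment. Thus the sequence of moves determines the complex together with its labels.

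\begin{definition}\label{letter}
For $0\le j\le s$ the {\it letter} $\ell_j$ consists of the number of corners at level $r_{j+1}$ and the sequence of moves made at heights $r_{j+1}<z\le r_j$. The {\it word} of $\Gamma$ is $\ell_s\ell_{s-1}\ldots\ell_0$.
\end{definition}

\subsection{The case of arbitrary $a$}

\begin{theorem}\label{regular}
For every $a\ge1$ the words of all the lattices $\Gamma(a,b,N)$ use a finite alphabet of $O(a^6)$ letters. They form a regular language, and a finite automaton accepting it can be constructed from $a$.
\end{theorem}

The {\it $K$-type} of a number $\xi$ is the collection of signs of $\xi-\theta$ for all fractions $\theta$ with denominator at most $K$. There are $O(K^2)$ types in $[0,1)$.

\begin{lemma}\label{types}
If $r_j>2a$, then $\ell_j$ is determined by the $4a$-types of $\sigma_j,\tau_j$ and the residues of $r_j,r_{j+1}$ modulo $a$. If $r_j\le2a$, then $\ell_j$ is determined by $r_j$, $r_{j+1}$, and the $8a^2$-type of $\sigma_j$.
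\end{lemma}

\begin{proof}
The letter $\ell_s$, recognized by $r_{j+1}=0$, is always the single move $[1]$. Let $j<s$. The set $S=|B_j|\cup\{e_y\}$ contains $e_x$, the point $\omega=(q_{j+1},aq_{j+1},r_{j+1})$, and also $e_z$ if $j=0$. By Lemma~\ref{layer}(iii), the projection of $\omega$ dominates the projections of all minima of height at most $r_j$ outside $S$. So $S$ contains the staircases at all levels from $r_{j+1}$ to $r_j$. Hence $\ell_j$ is determined by the coordinate comparisons within $S$, with the point $\omega$ marked; this point has $(k,l,m)=(0,0,a)$.

By~\eqref{coords} and Lemma~\ref{layer}, the given data determine the set of triples $(k,l,m)$ forming $B_j$. To compare absolute values of coordinates it suffices to know the signs of their sums and differences. So we need the signs of $l\sigma+m$, of $l-m\tau$, and of
$$
y+kN=q_{j+1}\big((l+kr_{j+1})\sigma+m+kr_j\big)
$$
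for $|k|\le2a$, $|l|,|m|\le4a$, and $|y|\le2aq_{j+1}$. This includes the comparisons with $e_y$. The first two signs are given by the $4a$-types. If $r_j>2a$, then $|y|<N$, and the third sign is that of $k$, or that of $y$ when $k=0$. If $r_j\le2a$, then $|l+kr_{j+1}|\le8a^2$, and the third sign is given by the $8a^2$-type of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Each case of Lemma~\ref{types} gives $O(a^6)$ letters.

Let $K=8a^2$. A {\it state} is a tuple $(\sigma,\tau,r,r^+)$ of two $K$-types of numbers in $[0,1)$ and two residues modulo $a$. The state of $(\sigma_j,\tau_j,r_j,r_{j+1})$ determines $\ell_j$. Indeed, $r_{j+1}/r_j$ is in lowest terms, so its type shows whether $r_j\le2a$, and in that case gives $r_j$ and $r_{j+1}$.

For an integer $d\ge1$ the map $\xi\mapsto1/(d+\xi)$ induces a map $F_d$ on types. The reason is that comparing $1/(d+\xi)$ with $l/m$, where $0<l\le m\le K$, amounts to comparing $\xi$ with $m/l-d$. Draw the arrows
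$$
(F_d\sigma,\ \tau,\ r,\ r^+)\longrightarrow(\sigma,\ F_d\tau,\ dr+r^+,\ r)
$$
whenever both ends are states. The maps $F_d$ with $d>K$ all coincide, so the values $d\le K+a$ give all the arrows.

Consider the paths of positive length from a state with $\tau=0$, $(r,r^+)=(1,0)$ to a state with $\sigma=0$, $\gcd(r,a)=1$. By~\eqref{gauss}, every lattice gives such a path. Conversely, take such a path and choose numbers $d_s,\ldots,d_1$ realizing its arrows. Then $d_1,d_s\ge2$, because $F_1(0)=1\notin[0,1)$. By induction, forward for $\tau,r,r^+$ and backward for $\sigma$, the states of the path are the states of the fraction $[d_1;\ldots,d_s]$. So the words are exactly the sequences of letters read along these paths.
\end{proof}

\subsection{The case $a=2$}
Consider the following letters. The subscript is the initial number of corners.
$$
\begin{array}{lll}
\lt0={}_1[1],&\lt A={}_1[1][1],&\\
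\lt a={}_2[2][12],&\lt b={}_2[2][2][123],&\lt c={}_2[2][3][123],\\
\lt p={}_3[12],&\lt q={}_3[3][123],&\\
\lt x={}_3[123],&\lt y={}_3[3][1234],&\lt z={}_3[2][1234],\\
\lt1={}_2[12],&\lt2={}_2[2][123],&\lt3={}_2[2][3][1234],\\
\lt4={}_2[2][2][12][1234].&&
\end{array}
$$
Two of them join a pair of consecutive letters $\ell_j$: we write $\lt A=\lt0\lt A'$ with $\lt A'={}_2[1]$, and $\lt4=\lt4'\lt4''$ with $\lt4'={}_2[2][2][12]$ and $\lt4''={}_4[1234]$.

\begin{theorem}\label{two}
The word of every lattice $\Gamma(2,b,N)$ is written in these $14$ letters. Apart from the word $\lt{01}$ of $\Gamma(2,1,3)$, a word occurs if and only if it is read along a path made of a beginning, any number of arrows, and an ending from the following table.
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
{\rm vertex}&{\rm beginnings}&{\rm outgoing arrows}&{\rm ending}\\
\hline
$\mathbf S$&$\lt0$, $\lt{02}$, $\lt{Ax}$&$\lt3\to\mathbf S$, \ $\lt4\to\mathbf S$, \ $\lt c\to\mathbf U$, \ $\lt b\to\mathbf E$&$\lt2$\\
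$\mathbf U$&$\lt{0a}$&$\lt y\to\mathbf S$, \ $\lt q\to\mathbf U$, \ $\lt p\to\mathbf E$&$\lt x$\\
$\mathbf E$&$\lt A$&$\lt z\to\mathbf S$, \ $\lt p\to\mathbf V$&$\lt x$\\
$\mathbf V$&{\rm none}&$\lt y\to\mathbf S$, \ $\lt q\to\mathbf U$&{\rm none}\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The proof rests on an explicit rule for the letters.

\begin{proposition}\label{rule}
Let $a=2$ and $N\ge5$. Then $\ell_s=\lt0$. The letter $\ell_0$ is $\lt x$ if $b$ is even or $d_1=2$, and $\lt2$ otherwise. For $0<j<s$ the letter $\ell_j$ is as follows.

{\rm(i)} For $(r_{j+1},r_j)=(1,2)$ it is $\lt A'$.

{\rm(ii)} For $(r_{j+1},r_j)=(1,3)$ it is $\lt a$ if $d_j\le2$, and $\lt2$ otherwise.

{\rm(iii)} For $(r_{j+1},r_j)=(2,3)$ it is $\lt p$ if $d_j=1$, and $\lt x$ otherwise.

{\rm(iv)} Let $r_j\ge4$ be even. If $d_{j+1}=1$, it is $\lt p$. If $d_{j+1}\ge2$, it is $\lt4'$ when $d_j=1$ and $d_{j-1}\ge2$, and $\lt b$ otherwise.

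{\rm(v)} Let $r_j\ge4$ and let $r_{j+1}$ be even. If $d_j=1$, it is $\lt p$. If $d_j\ge2$, it is $\lt4''$ when $d_{j+1}=1$ and $d_{j+2}\ge2$, and $\lt z$ otherwise.

{\rm(vi)} Let $r_j\ge4$ and let $r_j,r_{j+1}$ be odd. If $d_{j+1}\le2$, it is $\lt q$ for $d_j\le2$ and $\lt y$ for $d_j\ge3$. If $d_{j+1}\ge3$, it is $\lt c$ for $d_j\le2$ and $\lt3$ for $d_j\ge3$.
\end{proposition}

\begin{proof}
Write $\pi_j=\pi(q_j)$ for $1\le j\le s$. This is the only point $\pi(x)$ of height $r_j$. Below we compare $\sigma$ and $\tau$ with $1/3$, $1/2$, and $2/3$. In each instance equality would give two distinct points $\pi(x)$ with a common coordinate, so it does not occur. By~\eqref{gauss} we then have
\begin{gather*}
\sigma>\tfrac13\iff d_j\le2,\qquad \sigma>\tfrac12\iff d_j=1,\\
\sigma>\tfrac23\iff d_j=1 \text{ and } d_{j-1}\ge2 .
\end{gather*}
The same holds for $\tau$, with $d_{j+1},d_{j+2}$ in place of $d_j,d_{j-1}$.

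\vspace{1mm}
\noindent{\it The top layer.} The projection of $\pi_1=(1,2,b)$ dominates the projections of all other points $\pi(x)$ except $\pi\big(\frac{N-1}2\big)$, which has $y=1$. The height of this point is $b/2$ for even $b$ and $(N-b)/2$ for odd $b$. It is less than $b$ exactly when $b$ is even or $d_1=2$. The final point $e_z$ lies in all corners. This gives $\ell_0$.

\vspace{1mm}
\noindent{\it The layers with $r_j\le3$.} Here we use $N=r_jq_{j+1}+r_{j+1}q_j$ and list all points of height at most $r_j$.

In case (i), $\pi_{j+1}=(q_{j+1},q_j,1)$. The point $\pi_j$ has $x=q_j$ and $y=\min(2q_j,2q_{j+1}-q_j)>q_j$. So the move is $[1]$.

In case (ii), the points are $(q_{j+1},q_{j+1}+q_j,1)$, $(q_{j+1}+q_j,q_{j+1}-q_j,2)$, and $(q_j,2q_j,3)$. The second makes the move $[2]$. The third makes the move $[12]$ if $\sigma>1/3$, and $[123]$ otherwise.

In case (iii), by (i) the staircase at level $2$ is $e_y,\pi_{j+1},\pi_{j+2},e_x$. Its middle points have $y=\min(2q_{j+1},q_{j+1}+2q_j)>2q_j$ and $y=q_{j+1}$. The point $\pi_j=(q_j,2q_j,3)$ makes the move $[12]$ if $\sigma>1/2$, and $[123]$ otherwise.

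\vspace{1mm}
\noindent{\it The layers with $r_j\ge4$.} Now $q_{j+1}<N/4$. In the coordinates $(Y,Z)=(y/q_{j+1},\,2z/r_j)$ the points $\pi_{j+1}$ and $\pi_j$ are $(2,2\tau)$ and $(2\sigma,2)$. Call a point $\pi(x)$, where $0<x<N/2$, {\it active} if $Y<2$ and $Z<2$. By~\eqref{empty} an active point cannot have $y=2x$, so it has $y=N-2x$ and $x>N/4$. Hence the projections of $\pi_{j+1}$ and of the active points do not dominate one another. The remaining points $\pi(x)$ with $Z<2$ have $y\ge2q_{j+1}$ and $x\ge q_{j+1}$.

So for $r_{j+1}\le h<r_j$ the staircase consists of $e_y$, $\pi_{j+1}$, the active points of height at most $h$ in order of decreasing $Y$, and $e_x$. The active points with $Z<2\tau$ are present from the start of the layer. The last move is made by $\pi_j$, which removes $\pi_{j+1}$ and the active points with $Y>2\sigma$.

By Lemma~\ref{layer}(i) with $k=1$, the active points correspond to the pairs $\pm(l,m)$ with
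$$
(l,m)\equiv(r_{j+1},r_j)\pmod 2,\qquad Y=|l\sigma+m|<2,\qquad Z=|l-m\tau|<2 .
$$
Recall that $0<\sigma,\tau<1$. If $lm\ge0$, the inequalities give $|m|\le1$ and $|l|\le2$. If $lm<0$, they give $|l|=1$ and $|m|\le2$. So the active points are the following.
$$
\begin{array}{c|l|l}
\text{case}&(l,m)&(Y,Z)\\
\hline
\text{(iv)}&(1,0),\ (1,-2)&(\sigma,1),\ \text{ and }(2-\sigma,1+2\tau)\text{ if }\tau<1/2\\
\text{(v)}&(0,1),\ (2,1)&(1,\tau),\ \text{ and }(1+2\sigma,2-\tau)\text{ if }\sigma<1/2\\
\text{(vi)}&(1,1),\ (1,-1)&(1+\sigma,1-\tau)\ \text{ and }(1-\sigma,1+\tau)
\end{array}
$$

In case (iv) the first point is never removed by $\pi_j$. If $\tau>1/2$, it is present from the start, and we get $\lt p$. Otherwise the two points make the moves $[2][2]$, and $\pi_j$ removes the second exactly when $\sigma<2/3$. This gives $\lt b$ or $\lt4'$.

In case (v) the first point is present from the start. If $\sigma>1/2$, it is not removed, and we get $\lt p$. Otherwise both points are removed. The second is present from the start if $\tau>2/3$, and makes the move $[2]$ if not. This gives $\lt4''$ or $\lt z$.

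In case (vi) the first point is present from the start if $\tau>1/3$, and makes the move $[2]$ if not. It is always removed. The second point always makes the move $[3]$, and it is removed exactly when $\sigma<1/3$. This gives $\lt q$, $\lt y$, $\lt c$, or $\lt3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
For $N=3$ the only non-axial minimum is $(1,1,1)$, and the word is $\lt{01}$. Let $N\ge5$. By Proposition~\ref{rule}, the letter $\lt A'$ occurs only after $\lt0$, and $\lt4'$, $\lt4''$ occur only as the pair $\lt4'\lt4''$. This proves the first statement.

Attach a vertex to each index $1\le j\le s$ as follows. It is $\mathbf E$ if $r_j$ is even. It is $\mathbf U$ if $r_j,r_{j+1}$ are odd and $d_j\le2$. It is $\mathbf V$ if $r_{j+1}$ is even and $d_j=1$. In all other cases it is $\mathbf S$.

Consider $r_j=d_{j+1}r_{j+1}+r_{j+2}$ modulo $2$. In case (iv) it shows that the vertex of $j+1$ is $\mathbf U$ if $d_{j+1}=1$, and $\mathbf S$ otherwise. In case (vi) it shows that this vertex is $\mathbf U$ or $\mathbf V$ if $d_{j+1}\le2$, and $\mathbf S$ otherwise. Hence in cases (iv)--(vi) the letter $\ell_j$ is an arrow of the table from the vertex of $j+1$ to the vertex of $j$, the pair $\lt4'\lt4''$ being counted as one arrow. The letter $\ell_s$ and cases (i)--(iii) give the five beginnings and also $\lt{Ap}$, which is $\lt A$ followed by an arrow. Since $d_1\ge2$ and $N$ is odd, the vertex of $j=1$ is not $\mathbf V$, and it is $\mathbf U$ exactly when $b$ is odd and $d_1=2$. So $\ell_0$ is the ending shown in the table.

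Conversely, given a path, we choose $d_s,d_{s-1},\ldots$ in turn. Start with the element $3$ for the beginnings $\lt{02}$ and $\lt{0a}$, with $2$ for $\lt A$, with $2,1$ for $\lt{Ax}$, and with nothing for $\lt0$. Then add one element for each visited vertex: $4$ or $5$ at $\mathbf S$, $1$ or $2$ at $\mathbf U$, $2$ at $\mathbf E$, and $1$ at $\mathbf V$. Inside each arrow $\lt4$ insert an element $1$. At $\mathbf S$ and $\mathbf U$ the current $r_j$ is odd, and we choose $d_j$ so that $r_{j-1}$ is even exactly when the next letter is $\lt b$, $\lt4$, or $\lt p$. Then $N$ is odd, $N\ge5$, and $d_1,d_s\ge2$. Proposition~\ref{rule} returns the given word.
\end{proof}

\begin{remark}
In~\cite{KU} the cuts are explained on an example and the letters are given by drawings; Definition~\ref{letter} is our formalization of them. With the names chosen above, Proposition~\ref{rule} reproduces every word in the table of~\cite[Example~5.6]{KU}. The letters $\lt1$ and $\lt q$ do not occur in that table, and receive the two remaining names according to the block structure described there. There is one discrepancy. The word $\lt{0\,apz\,bx}$, printed in~\cite[Example~5.5]{KU} for $\Gamma(2,26,121)$, is by our rule the word of $\Gamma(2,26,141)$. The minima of $\Gamma(2,26,121)$ listed in Example~\ref{ex} give $\lt{0\,bpqpx}$.
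\end{remark}

Theorem~\ref{regular} classifies the complexes for each fixed $a$. It does not give a classification uniform in $a$, so Problem~1 of~\cite{KU} remains open. We end with a concrete form of it.

\begin{problem}
Is there an algorithm which decides whether a given labeled complex is the Minkowski--Voronoi complex of some lattice $\Gamma(a,b,N)$?
\end{problem}

\end{document}
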